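\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\CE{{\mathcal E}}
\def\CG{{\mathcal G}}
\def\CO{{\mathcal O}}
\def\pf{\medskip\noindent{\bf Proof}.\ }
\def\done{\hfill$\square$\medskip}

\begin{document}

\

\vspace{.5in}

\centerline{\bf UNIRATIONALITY OF SEXTIC DOUBLE SPACES}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\vspace{.5in}

\tableofcontents

\section{Introduction}

A classical theorem of Morin \cite{morin} says that a general hypersurface
of given degree is unirational once its dimension is large enough. Conte,
Marchisio and Murre \cite{CMM}, following an idea of Ciliberto, proved the
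same for double covers of projective space. In both cases the hard question
is how large the dimension has to be. Double covers branched along a quadric
or a quartic are well understood, so that the first unsettled case is the

\begin{prob}\label{problem}
Let $X$ be the double cover of $\P^n$ branched along a smooth hypersurface
of degree $6$. For which $n$ is $X$ unirational?
\end{prob}

We'll call such an $X$ a smooth {\it sextic double space}. It is a Fano
variety when $n \ge 3$.

The standard way to attack such a problem is to cover $X$ by rational curves
meeting a linear space. The natural candidates here are the preimages of the
lines having contact of order $4$ with the branch sextic. These lines depend
on $n-4$ parameters for each point of contact, so to fill up $\P^n$ we must
move that point in a threefold. But a general sextic contains a $3$-plane
only when $n \ge 24$.

In this paper we will work instead with ordinary tangent lines, whose
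preimages have genus $1$. It then suffices to move the point of contact in
a rational {\it surface}, which need not be linear. This will give us the

\begin{thm}\label{main}
Over an algebraically closed field of characteristic $0$,

a. every smooth sextic double space of dimension $n \ge 12$ is unirational;
and

b. a general sextic double space of dimension $11$ is unirational.
\end{thm}

As far as we know, unirationality has not been established before in
dimensions this low, even for general $X$; and part a) assumes nothing
beyond smoothness. We do not settle Problem~\ref{problem} for general $X$ in
the eight remaining dimensions $3 \le n \le 10$.

\medskip

The same curves of genus $1$ have an arithmetic application. Let $X$ be a
variety over a number field $k$. A subset of $X(k)$ is called {\it thin} if,
apart from a proper closed subset of $X$, it is covered by finitely many sets
$f_i(Y_i(k))$, where $Y_i$ is integral and $f_i : Y_i \to X$ is dominant and
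generically finite of degree at least $2$. We say that $X$ has the
{\it Hilbert property} over $k$ if $X(k)$ is not thin; Hilbert's
irreducibility theorem is the statement that rational varieties have this
property (see \cite{serre}). The expectations of Campana and of Corvaja and
Zannier \cite{CZ} include the

\begin{conj}\label{hpconj}
A smooth Fano variety over a number field $k$ has the Hilbert property over
some finite extension of $k$.
\end{conj}

This is not a formal consequence of unirationality, since the points obtained
from a parametrization $\P^n \dashrightarrow X$ of degree greater than $1$
are themselves a thin set. Nonetheless, we will prove the

\begin{thm}\label{mainhp}
Conjecture~\ref{hpconj} holds for every smooth sextic double space of
dimension $n \ge 12$.
\end{thm}

\section{Double spaces}

Before starting, we review what is known about a double cover $X \to \P^n$
branched along a smooth hypersurface, and say where the ingredients of our
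argument come from.

\subsection*{Degrees 2 and 4}

In degree $2$ the variety $X$ is a quadric, and so is rational. In degree $4$
it is unirational for all $n \ge 2$; see \cite[Proposition 5]{beauville}. The
preimage of a line is a curve $w^2 = f(t)$ with $f$ a quartic, and given one
point on such a curve we get another by Fermat's method, as the residual
intersection with the osculating parabola. We will use this method as well.
Curves of genus $1$ lying over conics tangent to the branch curve have
recently been used in \cite{dp2} to treat the case $n=2$ over nonclosed
fields.

\subsection*{Degree 6}

For $n=2$ we have a K3 surface. For $n=3$ we have the sextic double solid,
whose unirationality is a long-standing question; see \cite{CP}, where
singular double solids are also studied.

The work closest to ours in method is that of Cheltsov and Tschinkel
\cite{CT}. They prove potential density of rational points on sextic double
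solids whose branch surface contains a suitable curve of genus at most $1$.
To do this they introduce the curves of genus $1$ lying over the lines
tangent to the sextic along that curve, together with the two points lying
over the point of contact; and they use a line with contact of order $3$ to
see that these two points do not differ by torsion. We take over both the
construction and this last observation. What has to be added is the proof
that, when the point of contact moves in a surface, a single application of
Fermat's method already sweeps out all of $X$.

\subsection*{Arbitrary degree}

The theorem of \cite{CMM} applies in every even degree. It rests on the
theorems of Morin and Predonzan for hypersurfaces, which require a large
linear subspace and a generality hypothesis. For hypersurfaces themselves,
the generality hypothesis was removed by Harris, Mazur and Pandharipande
\cite{HMP}, and the bounds have been improved by Beheshti and Riedl \cite{BR}
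and by Cheng \cite{cheng}.

\subsection*{Rational points}

To produce many fibers of positive rank in a family of elliptic curves, we
follow Harris and Tschinkel \cite{HT} and Bogomolov and Tschinkel \cite{BT}:
two distinct sections that meet in a smooth fiber cannot differ by torsion,
and Merel's theorem carries this over to the fibers at rational points. The
idea of proving the Hilbert property by applying Faltings' theorem to the
ramified covers of these fibers is due to Corvaja and Zannier \cite{CZ}, and
was developed by Demeio \cite{demeio}.

\section{Tangent lines to a sextic}\label{setup}

Let $k$ be a field of characteristic $0$, let $S \subset \P^n$ be a smooth
sextic hypersurface over $k$ with equation $F=0$, and let
$$
X \; = \; \{ w^2 = F(x_0,\dots,x_n) \} \; \subset \; \P(1,\dots,1,3) \, .
$$
We write $\pi : X \to \P^n$ for the double cover, and identify $S$ with the
divisor $w=0$ in $X$. Words such as ``general'' and ``irreducible'' will
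refer to the algebraic closure $\bar k$. All our results will come from the

\begin{thm}\label{basic}
Let $\Sigma \subset S$ be a surface defined over $k$.

a. If $\Sigma$ is a plane, then $X$ is unirational over $k$.

b. If $k$ is algebraically closed, $\Sigma$ is rational, and the second
fundamental form of $S$ has rank at least $4$ at a general point of $\Sigma$,
then $X$ is unirational.

c. If $\Sigma$ is a plane and $k$ is a number field, then $X$ has the Hilbert
property over $k$.
\end{thm}

We prove parts a) and b) in section~\ref{dominance} and part c) in
section~\ref{hilbert}. In section~\ref{surfaces} we find the surfaces needed
for Theorems~\ref{main} and \ref{mainhp}.

\medskip

We start with some notation. We will use the same letter for a nonzero vector
and the corresponding point of $\P^n$, and write $\widehat Z$ for the affine
cone over a projective variety $Z$. For two vectors $s$ and $y$, expand
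$$
F(ts+y) \; = \; \sum_{j=0}^6 F_j(s,y)\, t^{6-j} \, ,
$$
so that $F_j$ has degree $6-j$ in $s$ and degree $j$ in $y$, and
$F_6 = F(y)$. For $s \in S$ we have $F_0=0$, and $F_1(s,y)=0$ is the equation
of the tangent hyperplane $\T_s$ to $S$ at $s$. Thus for $y \in \widehat\T_s$
the sextic $F(ts+y)$ is really a quartic in $t$:
\begin{equation}\label{quartic}
F(ts+y) \; = \; F_2t^4 + F_3t^3 + F_4t^2 + F_5t + F_6 \, .
\end{equation}
Replacing $t$ by $t+\lambda$, we see that for such $s$ and $y$
\begin{equation}\label{shift}
F_2(s,y+\lambda s) = F_2(s,y), \qquad
F_3(s,y+\lambda s) = F_3(s,y) + 4\lambda F_2(s,y) \, .
\end{equation}

The quadratic form induced by $F_2(s,\cdot)$ on
$\widehat\T_s/\langle s \rangle$ is the {\it second fundamental form} of $S$
at $s$. Its kernel is the kernel of the differential of the Gauss map
$\CG : S \to (\P^n)^*$. Since $S$ is smooth, $\CG$ is given by a
base-point-free system of quintics, and so is finite. We are in
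characteristic $0$, so its restriction to any subvariety is generically an
immersion. We will use two consequences of this:
\begin{enumerate}
\item the second fundamental form vanishes identically at only finitely many
points of $S$; and
\item at a general point of $\Sigma$, its kernel meets the tangent space of
$\Sigma$ only in $0$.
\end{enumerate}

Let $r$ be the rank of the second fundamental form of $S$ at a general point
of $\Sigma$. If $\Sigma$ is a plane, its tangent space is a two-dimensional
isotropic subspace meeting the kernel in $0$, and so $r \ge 4$ automatically.
Thus $r \ge 4$ in all three parts of Theorem~\ref{basic}, and we assume this
from now on.

\medskip

Our parameter space will be
$$
N \; = \; \bigl\{ (s,y,\alpha) \; : \; s \in \widehat\Sigma \setminus \{0\},
\ \ F_1(s,y) = 0, \ \ \alpha^2 = F_2(s,y) \bigr\} \, .
$$
This is a double cover of a vector bundle over
$\widehat\Sigma \setminus\{0\}$, and it is irreducible because a quadratic
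form of rank $r$ is not a square. We let $N^\circ \subset N$ be the open set
where $\alpha \ne 0$.

\begin{lm}\label{rational}
Under the hypotheses of any part of Theorem~\ref{basic}, the variety $N$ is
rational over $k$.
\end{lm}

\pf The cone $\widehat\Sigma$ is birational to $\Sigma \times \A^1$, and so
is rational. The generic fiber of $N \to \widehat\Sigma$ is the affine cone
defined by the quadratic form $\alpha^2 - F_2(s,y)$, of rank $r+1 \ge 5$. It
will be rational over $k(\widehat\Sigma)$ as soon as this form has a zero
outside its kernel.

If $\Sigma$ is a plane, we take $\alpha=0$ and any $y \in \widehat\Sigma$
independent of $s$. In case b), note that rescaling $s$ multiplies $F_2$ by a
square, so that our form is equivalent to one defined over $k(\Sigma)$. By
the theorem of Tsen and Lang \cite{lang}, every quadratic form in five or
more variables over this field has a nontrivial zero; we apply this to the
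nondegenerate part of the form. \done

Now let $(s,y,\alpha) \in N^\circ$. The curve $w^2 = F(ts+y)$ has two points
at infinity, both lying over $s$, and the choice of the square root $\alpha$
singles out one of them. The parabola osculating the curve at this point is
$w = g(t)$, where
\begin{equation}\label{parabola}
g(t) = \alpha t^2 + \beta t + \gamma, \qquad
\beta = \frac{F_3}{2\alpha}, \qquad
\gamma = \frac{4F_2F_4 - F_3^2}{8\alpha^3} \, .
\end{equation}
Comparing with (\ref{quartic}), we find that
\begin{equation}\label{residual}
F(ts+y) - g(t)^2 = At + B, \qquad
A = F_5 - 2\beta\gamma, \quad B = F_6 - \gamma^2 \, .
\end{equation}
Wherever $A \ne 0$, then, we may set $t_0 = -B/A$ and obtain a point
$$
\phi(s,y,\alpha) \; = \; [\, t_0s+y, \ g(t_0) \,] \; \in \; X \, .
$$
This formula is defined over $k$. The whole issue is whether the points it
produces fill up $X$. For fixed $s$ they are confined to the hyperplane
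section over $\T_s$; and for a special sextic it is not even obvious that $A$
is ever nonzero.

\section{A calculation on the polar curve}\label{dominance}

In view of Lemma~\ref{rational}, parts a) and b) of Theorem~\ref{basic} will
follow from the

\begin{prop}\label{dominant}
A general point of $X$ is of the form $\phi(s,y,\alpha)$ for some point of
$N^\circ$ at which $A \ne 0$. In other words, $\phi$ defines a dominant
rational map $N \dashrightarrow X$.
\end{prop}

We may assume in this section that $k$ is algebraically closed. The plan is
to fix the point of $X$ and solve for $s$. This comes down to two equations
on the projective surface $\Sigma$, which certainly have a solution. There
are two ways in which a solution could be spurious, and we begin by ruling
these out.

Let $\Sigma' \to \Sigma$ be a resolution of singularities and $\delta$ the
degree of $\Sigma$. For $y \in \P^n$, let $\Gamma_y \subset \Sigma'$ be the
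{\it polar curve} $F_1(s,y)=0$. These curves are the pullbacks of hyperplanes
under the map $\Sigma' \to (\P^n)^*$ induced by $\CG$, whose image is a
surface. By Bertini's theorems, then, for general $y$ the curve $\Gamma_y$ is
smooth and irreducible. It has degree $5\delta$.

\begin{lm}\label{polar}
For general $y \in \P^n$, the form $F_2(\cdot,y)$ has $20\delta$ simple zeros
on $\Gamma_y$, and $F_3(\cdot,y)$ vanishes at none of them.
\end{lm}

\pf Consider the incidence correspondence
$$
I \; = \; \{ (s,y) : F_1(s,y) = 0 \} \; \subset \; \Sigma' \times \P^n \, ,
$$
a $\P^{n-1}$-bundle over $\Sigma'$, and the divisor $J \subset I$ defined by
$F_2$. The general fiber of $J$ over $\Sigma'$ is a quadric of rank $r$,
hence reduced and irreducible. So exactly one component $J_0$ of $J$
dominates $\Sigma'$; it has dimension $n$ and multiplicity $1$. Any other
component is the preimage of a curve in $\Sigma'$ along which the second
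fundamental form vanishes. Such a curve maps to a single point
$s \in \Sigma$, so that this component maps into the hyperplane
$\T_s \subset \P^n$ and has no effect on the fiber over a general $y$.

The fiber of $J$ over $y$ is the zero scheme of $F_2(\cdot,y)$ on $\Gamma_y$,
which is nonempty. Hence $J_0 \to \P^n$ is dominant, and its general fiber is
finite and reduced. Since $F_2$ has degree $4$ in $s$, this fiber consists of
$20\delta$ points. This is the first assertion.

If the second assertion were false, $F_3$ would vanish on a subvariety of
$J_0$ of dimension $n$, that is, on all of $J_0$. For general $y$ the form
$F_3(\cdot,y)$ would then have at least $20\delta$ zeros on the irreducible
curve $\Gamma_y$. But it is a section of a line bundle of degree only
$15\delta$, and so would vanish on all of $\Gamma_y$. Thus $F_3$ would be
identically zero on $I$. By (\ref{shift}) the same would be true of $F_2$, a
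contradiction. \done

By a {\it line} on $X$ we will mean a map $f : \P^1 \to X$ such that
$f^*\pi^*\CO(1)$ has degree $1$.

\begin{lm}\label{lines}
No line through a general point of $X$ meets $\Sigma$.
\end{lm}

\pf We use the standard properties of free rational curves
\cite[II.3]{kollar}. Lines form a bounded family, so every line through a
general point of $X$ is free. Since $-K_X = \pi^*\CO(n-2)$, the space of free
lines $f$, if nonempty, is smooth of pure dimension $(n-2)+n$; and the
evaluation map $f \mapsto f(\infty)$ from this space to $X$ is smooth. The
free lines with $f(\infty) \in \Sigma$ therefore form a family of dimension at
most $n$. On this family, the map $f \mapsto f(0)$ is constant along the
one-dimensional orbits of the group of automorphisms of $\P^1$ fixing $0$ and
$\infty$. So its image has dimension at most $n-1$. \done

\noindent {\bf Proof of Proposition~\ref{dominant}}. Let $x = [y,w]$ be a
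general point of $X$, so that $w^2 = F(y) \ne 0$. The two equations
\begin{equation}\label{two}
F_1 \; = \; 0, \qquad\quad 64\,F_2^3F_6 \; = \; (4F_2F_4 - F_3^2)^2
\end{equation}
are homogeneous in $s$, of degrees $5$ and $12$. Since $\Sigma$ is a
projective surface, they have a common solution $s \in \Sigma$.

At this solution $F_2 \ne 0$: otherwise (\ref{two}) would give
$F_1=F_2=F_3=0$, which Lemma~\ref{polar} forbids. Choose a square root
$\alpha$ of $F_2$, so that $(s,y,\alpha) \in N^\circ$. In the notation of
(\ref{parabola}), the second equation of (\ref{two}) says exactly that
$\gamma^2 = F_6 = w^2$. Changing the sign of $\alpha$ changes the sign of
$\gamma$, so we may arrange that $\gamma = w$. In particular $B=0$.

If $A$ were zero as well, then by (\ref{residual}) we would have
$F(ts+y) = g(t)^2$ identically, and
$$
[t,u] \; \longmapsto \; [\, ts+uy, \ \alpha t^2u + \beta tu^2 + \gamma u^3 \,]
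$$
would be a line on $X$ joining $x$ to the point $s \in \Sigma$. This
contradicts Lemma~\ref{lines}. Thus $A \ne 0$ and $t_0=0$, and
$$
\phi(s,y,\alpha) \; = \; [y,\gamma] \; = \; x \, .
$$
\done

\section{Rational points on sextic double spaces}\label{hilbert}

We turn now to part c) of Theorem~\ref{basic}. Throughout this section $k$ is
a number field and $\Sigma$ is a plane. Rather than taking one point on each
curve $w^2 = F(ts+y)$, we will now use all of its rational points.

\subsection{Generalities about 3-planes containing $\Sigma$}

Let $P \cong \P^{n-3}$ be the space of $3$-planes $M \subset \P^n$ containing
$\Sigma$. Projection from $\Sigma$ gives a regular map
$$
\rho \; : \; U = X \setminus \Sigma \; \longrightarrow \; P \, ,
$$
whose fiber over $M$ we denote by $U_M$.

\begin{lm}\label{threeplanes}
For general $M \in P$,

a. $S \cap M = \Sigma + R$, where $R$ is a smooth quintic surface meeting
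$\Sigma$ transversely along the curve
$\Gamma = \{ s \in \Sigma : M \subset \T_s \}$; and

b. $U_M(\C)$ is simply connected.
\end{lm}

\pf If $M$ is spanned by $\Sigma$ and $y$, then for $s \in \widehat\Sigma$ we
have
$$
F(s+uy) \; = \; u\,\bigl(F_1(s,y) + uF_2(s,y) + \cdots\bigr) \, .
$$
So $R \cap \Sigma$ is, as a scheme, the polar curve $\Gamma_y$. Since this is
smooth, $R$ is smooth and transverse to $\Sigma$ along it. Away from
$\Sigma$, we apply generic smoothness to the map
$S \setminus \Sigma \to P$.

For b), note that a general plane section of $R \cup \Sigma$ is a nodal
curve. The fundamental group of its complement is abelian by the theorem of
Deligne and Fulton \cite{deligne}, and is isomorphic to
$\pi_1(M \setminus (R \cup \Sigma))$ by Zariski's theorem \cite{zariski}. The
latter group is therefore equal to the first homology group, which is
infinite cyclic, generated by a small loop around $R$. Now
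$U_M \setminus R$ is the connected double cover of
$M \setminus (R \cup \Sigma)$, so its fundamental group is generated by a
small loop around the ramification divisor; and this loop is contractible in
$U_M$. \done

\subsection{Analysis of the two points at infinity}

Let $N' \subset N$ be the open set of points $\nu = (s,y,\alpha)$ for which
the curve
$$
E_\nu \; : \quad w^2 \; = \; F_2t^4 + F_3t^3u + F_4t^2u^2 + F_5tu^3 + F_6u^4
$$
in $\P(1,1,2)$ has four distinct branch points. Over $N'$ these curves form a
smooth family of curves of genus $1$, with two sections $[1,0,\pm\alpha]$.
Each $E_\nu$ maps to $X$ by $[t,u,w] \mapsto [ts+uy,\,uw]$, with image the
full preimage of the line $\overline{sy}$. Let $\xi_\nu$ be the difference of
the two sections, a point of the Jacobian of $E_\nu$.

\begin{lm}\label{rank}
There is a dense open subset $N'' \subset N' \cap N^\circ$ such that
$E_\nu(k)$ is infinite for every $\nu \in N''(k)$.
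\end{lm}

\pf We claim first that {\it $N'$ contains a point with $\alpha=0$}. Take
$M$, $R$ and $\Gamma$ as in Lemma~\ref{threeplanes}, and let $s \in \Gamma$
be a general point and $\Pi \subset M$ the tangent plane to $R$ at $s$. The
Gauss map of the smooth surface $R$ is finite, so the quintic curve
$R \cap \Pi$ is reduced and has multiplicity exactly $2$ at $s$. A general
line through $s$ in $\Pi$ therefore meets $R$ twice at $s$ and transversely
at three other points. Since $\Pi \ne \Sigma$, it meets $\Sigma$ only at $s$.
If $y$ is a second point of this line, then $F(ts+y)$ is a cubic in $t$ with
distinct roots. This says that $(s,y,0) \in N'$, as claimed.

The section $\xi$ of the relative Jacobian over $N'$ thus vanishes somewhere,
while it is nonzero wherever $\alpha \ne 0$. It follows that no multiple
$m\xi$ with $m>0$ is identically zero. Indeed, the $m$-torsion of the
Jacobian is finite and \'etale over the irreducible variety $N'$, so that two
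of its sections agreeing at one point agree everywhere.

By Merel's theorem \cite{merel}, there is an integer $m>0$ annihilating the
$k$-rational torsion of every elliptic curve over $k$. We take $N''$ to be the
open set where $m\xi_\nu \ne 0$. For $\nu \in N''(k)$, the curve $E_\nu$ has a
rational point and its Jacobian has a rational point of infinite order. \done

\subsection{Analysis of the covers of $X$}

In the definition of a thin set, we may replace each $Y_i$ by the
normalization of $X$ in its function field. A normal integral variety that is
not geometrically irreducible has no rational points. It is therefore enough
to consider {\it covers} $f : Y \to X$, by which we mean finite surjective
maps of degree $e \ge 2$ with $Y$ normal and geometrically irreducible. The
branch locus of a cover is a divisor, by the purity theorem. We'll call the
cover {\it horizontal} if some component of this divisor dominates $P$, and
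{\it vertical} otherwise.

\begin{lm}\label{covers}
Let $f : Y \to X$ be a cover. For all $\nu \in N''(k)$ outside a thin subset,
only finitely many points of $E_\nu(k)$ map into $f(Y(k))$.
\end{lm}

\pf We treat the two kinds of covers separately.

\medskip

\noindent \underline{Case 1: $f$ is vertical}. For general $M$, the cover is
\'etale over $U_M$, and so by Lemma~\ref{threeplanes} it splits there into
$e$ components. The algebraic closure $L$ of $k(P)$ in $k(Y)$ thus has degree
$e$ over $k(P)$. Let $P' \to P$ be the normalization of $P$ in $L$. Since $Y$
is normal, the map $\rho \circ f : f^{-1}(U) \to P$ factors through $P'$. So
if $M \in P(k)$ does not lift to $P'(k)$, then no point of $U_M(k)$ lifts to
$Y(k)$.

Now consider the map $N^\circ \to P$ sending $(s,y,\alpha)$ to the span of
$\Sigma$ and $y$. Its fiber over a general $M$ is
$$
\bigl\{ (s,y,\alpha) \; : \; s \in \widehat\Gamma \setminus \{0\}, \ \
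y \in \widehat M, \ \ \alpha^2 = F_2(s,y) \ne 0 \bigr\} \, .
$$
For $s \in \Gamma$, the restriction of $F_2(s,\cdot)$ to $M$ defines the
tangent cone of $\Sigma + R$ at $s$. This is a pair of distinct planes, so
the restriction is not a square. Since $\Gamma$ is irreducible, so is the
fiber. It follows that $L \otimes_{k(P)} k(N)$ is a field, of degree $e$ over
$k(N)$. The points $\nu \in N''(k)$ whose $3$-plane $M$ lifts to $P'(k)$ thus
form a thin set. For any other $\nu$, all but two of the points of $E_\nu(k)$
map to $U_M(k)$, and so do not lift to $Y(k)$.

\medskip

\noindent \underline{Case 2: $f$ is horizontal}. We will show that {\it for
general $\nu$, every component of the curve $Y \times_X E_\nu$ has geometric
genus at least $2$}. By Faltings' theorem \cite{faltings} this curve then has
finitely many rational points, which is what we want.

We check first that all the components have the same genus. Let
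$$
\CE \; = \; \bigl\{ (s,y,\alpha,t,w) \; : \; (s,y,\alpha) \in N^\circ, \ \
w^2 = F(ts+y) \bigr\}
$$
be the total space of the affine parts of our curves. It maps to the cone
$\widehat X$ by sending a point to $(z,w)$, where $z = ts+y$. By
(\ref{shift}), the fiber over a general point $(z,w)$ is the product of the
$t$-line with
$$
\bigl\{ (s,\alpha) \; : \; s \in \widehat\Gamma_z, \ \
\alpha^2 = F_2(s,z) \ne 0 \bigr\} \, .
$$
This is irreducible, since by Lemma~\ref{polar} the form $F_2(\cdot,z)$ has a
simple zero on the irreducible curve $\Gamma_z$. Thus $\CE \to X$ is dominant
with irreducible general fiber, and
$\bar k(Y) \otimes_{\bar k(X)} \bar k(\CE)$ is a field. In other words, the
pullback of $Y$ to the generic fiber of $\CE \to N^\circ$ is irreducible over
$\bar k(N)$. Its geometric components are therefore conjugate, and have the
same genus; and the equality of the genera persists for general $\nu$.

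By the Riemann--Hurwitz formula, it remains to see that the normalization of
{\it some} component is ramified over $E_\nu$. Let $D$ be a component of the
branch divisor dominating $P$, and let $y$ be a general point of the
hypersurface $\pi(D)$. The span $M$ of $\Sigma$ and $y$ is then general in
$P$, and by generic smoothness the tangent hyperplane to $\pi(D)$ at $y$ does
not contain $M$. Since it contains $y$, and the quintic curve $\Gamma$ spans
$\Sigma$, it misses some point $s \in \Gamma$. The line $\overline{sy}$ lies
in $\T_s$ and meets $\pi(D)$ transversely at $y$.

To meet $\pi(D)$ transversely at a point of a prescribed dense open subset is
an open condition on a line. Since $N$ is irreducible, it holds for the line
attached to a general $\nu$. The curve $E_\nu$ then meets $D$ transversely at
a general point of $D$. (If $\pi(D) \ne S$, this is because $\pi$ is \'etale
there; if $\pi(D)=S$, it is because $w$ is a local coordinate on $E_\nu$ at a
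simple root of the quartic.) Near a general point of $D$, with local equation
$\tau=0$, the cover $Y$ is analytically a disjoint union of covers obtained by
extracting roots of $\tau$, at least one of them of degree greater than $1$.
Its restriction to a transverse curve is therefore ramified. \done

\noindent {\bf Proof of part c) of Theorem~\ref{basic}}. Suppose we are given
finitely many covers $f_i : Y_i \to X$ and a proper closed subset
$Z \subset X$. The curves $E_\nu$ sweep out $X$, so for general $\nu$ only
finitely many points of $E_\nu$ map to $Z$. By Lemma~\ref{rational} and
Hilbert's irreducibility theorem, $N''(k)$ is not thin. We may thus choose such
a $\nu \in N''(k)$ outside the thin sets given by Lemma~\ref{covers} for all
the $f_i$. By Lemma~\ref{rank} the set $E_\nu(k)$ is infinite, and all but
finitely many of its points map to points of $X(k)$ lying outside $Z$ and
outside every $f_i(Y_i(k))$. \done

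\section{An example: the Fermat sextic}

The parametrization is simple enough to write down. Let $n \ge 5$, and take
$$
F \; = \; x_0^6 - x_1^6 + x_2^6 - x_3^6 + x_4^6 - x_5^6
+ \sum_{j=6}^n x_j^6 \, ,
$$
a form over $\Q$ of the Fermat sextic. Writing the first three pairs of
coordinates as $(p_i+q_i,\ p_i-q_i)$, we have
$$
F \; = \; \sum_{i=1}^3 \bigl( 12p_i^5q_i + 40p_i^3q_i^3 + 12p_iq_i^5 \bigr)
+ \sum_{j=6}^n x_j^6 \, ,
$$
and $S$ contains the plane $\Sigma$ on which all the $q_i$, and all the $x_j$
with $j \ge 6$, vanish. If $s \in \Sigma$ has coordinates $s_1,s_2,s_3$ and
$y$ has coordinates $p_i,q_i,x_j$, then the equations of $N$ are
$$
\sum_{i=1}^3 s_i^5q_i \; = \; 0, \qquad\quad
\alpha^2 \; = \; 60 \sum_{i=1}^3 s_i^4p_iq_i \, .
$$
We solve the first for $q_3$ and then the second for $p_3$; all the other
variables are free. Substituting in (\ref{parabola}) and (\ref{residual})
gives a Zariski dense family of rational solutions of $w^2=F$. In particular,
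in each dimension $n \ge 5$ this double space is unirational over $\Q$ and has
the Hilbert property over $\Q$.

\section{Rational surfaces on sextics}\label{surfaces}

It remains to find a suitable surface $\Sigma$ on a given sextic. For
$n \ge 12$ there is nothing to do but quote a classical fact (see
\cite[Th\'eor\`eme 2.1]{DM}): over an algebraically closed field, every
hypersurface of degree $d \ge 3$ in $\P^n$ contains a plane as soon as
$3(n-2) \ge \binom{d+2}{2}$. For $d=6$ this reads $3(n-2) \ge 28$, that is,
$n \ge 12$. Part a) of Theorem~\ref{main} now follows from part a) of
Theorem~\ref{basic}. If the sextic is defined over a number field, the plane
may be taken to be defined over a finite extension; so
Theorem~\ref{mainhp} follows from part c).

\medskip

A general sextic in $\P^{11}$ contains no plane, and we use a {\it monoid}
instead: that is, an integral sextic surface in $\P^3$ with a point of
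multiplicity exactly $5$. Projection from that point shows that a monoid is
rational. Part b) of Theorem~\ref{main} is thus a consequence of part b) of
Theorem~\ref{basic} and the

\begin{prop}\label{monoid}
Let $k$ be algebraically closed and $S \subset \P^{11}$ a general sextic.
There is a $3$-plane $M$ such that $\Sigma = S \cap M$ is a monoid, and the
second fundamental form of $S$ has rank at least $4$ at a general point of
$\Sigma$.
\end{prop}

\pf The flags $p \in M \subset \P^{11}$ depend on $35$ parameters, and it is
$35$ conditions for $S \cap M$ to have multiplicity at least $5$ at $p$. There
is no room to spare, so we will check by a tangent space calculation that
these conditions can be met.

Take coordinates $x,z_1,z_2,z_3,v_1,\dots,v_8$ on $\P^{11}$. Let $M$ be the
$3$-plane $v=0$, and $p \in M$ the point $z=v=0$. Let $V$ be the vector space
of all sextic forms, and $V_0 \subset V$ the subspace of those whose
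restriction to $M$ vanishes to order at least $5$ at $p$. An element of $V_0$
may be written
\begin{equation}\label{form}
F \; = \; xf_5(z) + f_6(z) + \sum_{i=1}^8 v_i\,G_i(x,z)
+ (\hbox{terms of degree $\ge 2$ in $v$}) \, ,
\end{equation}
where $f_5$, $f_6$ and the quintics $G_i$ are arbitrary. Setting $x=1$ and
$v=0$ identifies $V/V_0$ with the ring
$$
Q \; = \; k[z_1,z_2,z_3]/(z_1,z_2,z_3)^5 \, .
$$

We claim that {\it the map ${\rm GL}_{12} \times V_0 \to V$ given by change of
coordinates is dominant}. The image of its differential at $(1,F)$ is spanned
by $V_0$ and the products of linear forms with the partial derivatives of $F$.
Let $W \subset Q$ be the image of this subspace. We must show that $W=Q$ for
one choice of $F$. Using the derivatives with respect to the $v_i$ and the
$z_j$, we see that $W$ contains the elements
$$
G_i, \qquad z_jG_i \qquad \hbox{and} \qquad \partial f_5/\partial z_j \, .
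$$
Choose $f_5 = z_1^3z_2^2 + z_2^3z_3^2 + z_3^3z_1^2$, and choose the $G_i$ so
that on setting $x=1$ they become, in order,
$$
1, \quad z_1+z_2z_3, \quad z_1^2-z_2^2, \quad z_2^2-z_3^2, \quad
z_1^3, \quad z_2^3, \quad z_3^3, \quad z_1z_2z_3 \, .
$$
We now work down through the degrees.
\begin{enumerate}
\item The products of the $z_j$ with $G_5,\dots,G_8$ are all the quartic
monomials except for $z_1^2z_2^2$, $z_2^2z_3^2$ and $z_3^2z_1^2$. The
derivative $\partial f_5/\partial z_1 = 3z_1^2z_2^2 + 2z_1z_3^3$ and its two
cyclic permutations supply these. So $W$ contains all quartics.
\item Modulo the cubes $G_5,G_6,G_7$, the products $z_jG_3$ and $z_jG_4$ span
the two monomials $z_jz_l^2$ with $l \ne j$. Together with $G_8$, this gives
all cubics.
\item Modulo cubics, the products $z_jG_2$ are $z_1^2$, $z_1z_2$ and
$z_1z_3$. Together with $G_3$, $G_4$ and $G_2 - z_1G_1 = z_2z_3$, this gives
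all quadrics.
\item Finally, $G_1$ and the $z_jG_1$ give the terms of degree $0$ and $1$.
\end{enumerate}
Thus $W=Q$, and the claim is proved.

Since $V_0$ is irreducible, the claim remains true if we replace $V_0$ by any
dense open subset. It is therefore enough to check the assertions of the
Proposition for a general $F \in V_0$, which by the claim defines a smooth
hypersurface. The surface $xf_5+f_6=0$ is a monoid as soon as $f_5$ and $f_6$
are nonzero and coprime. As for the rank, fix such $f_5$ and $f_6$, and a
smooth point $s$ of the monoid at which $z_1 \ne 0$. Every $F$ of the form
(\ref{form}) is then smooth at $s$, and the condition that its second
fundamental form at $s$ have rank at least $4$ is open in the remaining
coefficients. It is satisfied by
$$
F \; = \; xf_5 + f_6 + z_1^4(v_1^2 + \cdots + v_8^2) \, ,
$$
since here the eight directions $v_i$ are tangent at $s$, and the form is
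nondegenerate on their span. So for general $F \in V_0$ the rank is at least
$4$ at some point of $\Sigma$, and hence at a general one. \done

This completes the proof of Theorem~\ref{main}. By part b) of
Theorem~\ref{basic}, one could lower the dimension further by finding a
rational surface, with the same condition on the rank, in a general sextic in
$\P^n$ for some $n$ with $5 \le n \le 10$. We don't know whether such a surface
exists.

\end{document}
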